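\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{xspace}

\newcommand{\VPr}{Vop\v{e}nka's Principle\xspace}
\newcommand{\VP}{\mathrm{VP}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\ORD}{\mathrm{Ord}}
\newcommand{\forces}{\Vdash}
\newcommand{\restr}{\mathbin{\upharpoonright}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\ul}[1]{\underline{#1}}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Col}{Col}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coroll}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{qn}{Open Question}

\title[Forcing Choice with Vop\v{e}nka's Principle]{Forcing the Axiom of Choice over models of Vop\v{e}nka's Principle}
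\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that over any model of ZF and \VPr there is a definable class
forcing which forces ZFC and \VPr. This answers a question of de Groot and
Wo{\l}oszyn. A reverse Easton iteration of collapses suffices unless the
model has rank-Berkeley embeddings with arbitrarily large critical points.
For that case we introduce a variant of the stationary tower whose
elementary hulls exist only in generic extensions, and we show that the
ground model cannot in general be definable in the extension.
\end{abstract}

\maketitle

\section{Introduction}

\VPr asserts that in every proper class of structures for a common
language, one member embeds elementarily into another. Its applications,
such as those to locally presentable categories~\cite{AR}, are made in ZFC,
but the statement makes good sense without the Axiom of Choice. In ZF it
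can hold for two quite different reasons. There may be a rich supply of
extendible cardinals, as there must be in ZFC (see Bagaria~\cite{Bag}). Or
there may be self-embeddings of large rank initial segments of the
universe, of the kind that Kunen~\cite{Kun71} refuted from Choice and that
are studied by Bagaria, Koellner and Woodin~\cite{BKW}.

In ZFC, the principle is very stable under forcing.
Brooke-Taylor~\cite{BT} proved that it survives every set forcing and every
reverse Easton iteration of increasingly directed-closed partial orders, so
that a given model of \VPr can be extended to one which also satisfies GCH
or $V=\mathrm{HOD}$. The passage from ZFC to ZF is also understood: de
Groot and Wo{\l}oszyn~\cite{dGW} showed that set-sized symmetric extensions
preserve the principle, and Karagila~\cite{Kar} has given a shorter proof.

Less is known about the return journey. By an unpublished result of Woodin,
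which rests on~\cite{Woo} and is proved in detail in~\cite{dGW}, \VPr has
the same consistency strength over ZF as over ZFC. That proof discards the
top of the given model and treats finitely many axioms at a time. If
instead we keep the whole model, then Choice can be restored by a class
forcing of Usuba~\cite{Usu}, since \VPr yields a proper class of
L\"owenheim--Skolem cardinals~\cite{dGW}; but this gives no guarantee that
\VPr survives. De Groot and Wo{\l}oszyn therefore ask whether every
countable model of ZF and \VPr has a class-generic extension satisfying ZFC
and \VPr. They obtain a positive answer for models of Small Violations of
Choice, that is, those over which Choice can be forced by a set.

We shall show that the answer is always positive, and that the forcing can
be taken to be definable, with a definable forcing relation
(Theorem~\ref{main}). The proof divides according to the two reasons above,
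following a dichotomy that goes back to Mohammd~\cite{Moh}.
Sections~\ref{collapse} and~\ref{easton} treat the first case. They use a
class-length form of Woodin's iteration of collapses, together with
Brooke-Taylor's observation that master conditions are dense when there are
many embeddings to choose from.

The main new idea is needed in the second case. There the model may have a
definable closed unbounded class with no inaccessible members, and then
\VPr must fail in every ZFC extension that can define its ground model
(Proposition~\ref{limit}). So we make no attempt to lift the embeddings
that we have. We find a set-sized model of ZFC and \VPr, and force the
whole universe into a model elementarily equivalent to it. In ZFC this is a
job for Woodin's stationary tower~\cite{Lar}, but the elementary hulls from
which the tower is built need not exist without Choice. We use hulls whose
embeddings into the universe exist only generically, and we lengthen them
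by iterating the very embeddings that contradict Choice. This is done in
Sections~\ref{iterates} and~\ref{hulls}, and Section~\ref{final} puts the
two cases together. We stress that the hypothesis of the second case is not
known to be consistent with ZF; should it be refuted, the theorem would
follow from the first case alone.

\section{Definitions}\label{defns}

We work in ZF. Classes are definable from set parameters, and we allow the
language to have further predicates, provided that the axiom schemata apply
to them. A filter on a class forcing is generic if it meets every dense
class, and $V[G]$ consists of the values of the set-sized names. As is
customary, we argue as if $V$ were countable and transitive; over an
arbitrary countable model, $V[G]$ should be read as the quotient of the
class of names. Stronger conditions are lower.

\begin{defn}
\emph{\VPr} $(\VP)$ is the schema asserting that every proper class of
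structures for a common set-sized language has distinct members $\calM$ and
$\calM'$ with an elementary embedding $\calM\to\calM'$.
\end{defn}

This is the formulation of~\cite{dGW}. The critical point $\crit(j)$ of an
elementary embedding $j\colon V_\alpha\to V_\beta$ is the least ordinal
that it moves, and $j$ is the identity on $V_{\crit(j)}$. A limit ordinal
$\kappa>\omega$ is \emph{inaccessible} if no $V_\alpha$ with
$\alpha<\kappa$ can be mapped cofinally into $\kappa$. In that case
$\langle V_\kappa,\in,A\rangle$ satisfies ZF for every
$A\subseteq V_\kappa$. If $\alpha$ is a limit ordinal, then the critical
point of an embedding with domain $V_\alpha$ is inaccessible.

\begin{defn}\label{sc}
Let $A$ be a class. An ordinal $\kappa$ is \emph{$A$-supercompact} if for
every limit $\lambda>\kappa$ and every $x\in V_\lambda$ there are
$\bar\kappa<\bar\lambda<\kappa$ and an elementary embedding
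\[
\pi\colon\langle V_{\bar\lambda},\in,A\cap V_{\bar\lambda}\rangle\to
\langle V_\lambda,\in,A\cap V_\lambda\rangle
\]
with $\crit(\pi)=\bar\kappa$, $\pi(\bar\kappa)=\kappa$ and
$x\in\ran(\pi)$. When $A=\emptyset$ we say that $\kappa$ is
\emph{supercompact}.
\end{defn}

This is Magidor's form of supercompactness~\cite{Mag}, which Woodin adopts
as the definition in ZF. Such a $\kappa$ is inaccessible. Note that any
ordinal below $\kappa$ in the range of $\pi$ is less than $\bar\kappa$, so
$\bar\kappa$ can be taken as large below $\kappa$ as we please. Our two
cases are as follows.

\begin{itemize}
\item[(S)] For every class $A$ there is a proper class of $A$-supercompact
cardinals.
\item[(B)] For every $\gamma$ there is a $\theta$ such that for every limit
$\alpha>\theta$, there is an elementary $j\colon V_\alpha\to V_\alpha$ with
$\gamma<\crit(j)<\theta$.
\end{itemize}

Here (S) is a schema, whereas (B) is a single sentence. It holds if there
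is a proper class of rank-Berkeley cardinals, and it contradicts Choice by
Kunen's theorem. The next two results are variants of results of
Mohammd~\cite{Moh}; we prove them in the form that we need.

\begin{lemma}\label{smallhull}
Assume $\VP$. There is a $\delta$ such that for every limit $\lambda$ and
every $x\in V_\lambda$, there are $\bar\lambda<\delta$ and an elementary
$\pi\colon V_{\bar\lambda}\to V_\lambda$ with $x\in\ran(\pi)$.
\end{lemma}

\begin{proof}
Suppose not. For each $\delta$, let $\lambda(\delta)\geq\delta$ be the
least limit ordinal at which the conclusion fails, and let $X_\delta$ be
the set of those $x\in V_{\lambda(\delta)}$ for which it fails. Let
$\delta$ range over a proper class so sparse that $\delta<\delta'$ implies
$\lambda(\delta)<\delta'$, and apply $\VP$ to the structures
$\langle V_{\lambda(\delta)+\omega},\in,\delta,\lambda(\delta),
X_\delta\rangle$, where the last three entries are constants. We obtain an
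embedding $j$ from the structure for some $\delta$ to that for some
$\delta'\neq\delta$. As $j(\delta)=\delta'$, we have $\delta<\delta'$. If
$x\in X_\delta$ then $j(x)\in X_{\delta'}$, but $j\restr
V_{\lambda(\delta)}$ shows that $j(x)\notin X_{\delta'}$.
\end{proof}

\begin{prop}\label{dichotomy}
If $\VP$ holds and \textup{(B)} fails, then \textup{(S)} holds.
\end{prop}

\begin{proof}
Suppose that $\gamma$ witnesses the failure of (B), and that there is no
$A$-supercompact cardinal above $\gamma$. Let $W$ be the class of triples
$\langle\nu,\lambda,x\rangle$ with $\lambda>\nu$ a limit and $x\in
V_\lambda$, for which there is no embedding as in Definition~\ref{sc} with
$\kappa=\nu$. For $\nu>\gamma$, let $f(\nu)$ be the least $\lambda$ such
that $\langle\nu,\lambda,x\rangle\in W$ for some $x$. For $\theta>\gamma$,
let $h(\theta)$ be the least limit $\alpha>\theta$ such that no elementary
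$j\colon V_\alpha\to V_\alpha$ has critical point in $(\gamma,\theta)$. Let
$D$ be the class of limit ordinals above $\gamma$ that are closed under $f$
and $h$.

For $\nu>\gamma$, let $\lambda(\nu)$ be the second element of $D$ above
$\nu$. Equip $\langle V_{\lambda(\nu)},\in\rangle$ with predicates for $A$,
$W$, $f$, $h$ and $D$, a distinguished constant for $\nu$, and constants
for the ordinals up to and including $\gamma$. By $\VP$ there is an
embedding $\pi$ from the structure for some $\nu$ to that for a different
ordinal. It has a critical point $\mu$ with $\gamma<\mu\leq\nu$.

Take $x$ with $\langle\mu,f(\mu),x\rangle\in W$, so that also
$\langle\pi(\mu),\pi(f(\mu)),\pi(x)\rangle\in W$. If $f(\mu)<\pi(\mu)$,
then $\pi\restr V_{f(\mu)}$ would contradict this. Hence $\pi(\mu)\leq
f(\mu)$. The least element $d$ of $D$ above $\mu$ is therefore also the
least element of $D$ above $\pi(\mu)$, so $\pi$ fixes $d$ and $h(d)$. Now
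$\pi\restr V_{h(d)}$ contradicts the definition of $h(d)$.
\end{proof}

When (B) holds, we can at least find (S) in initial segments.

\begin{lemma}\label{localS}
Assume \textup{(B)}. There are arbitrarily large inaccessible $\kappa$ such
that $\langle V_\kappa,\in,A\rangle$ satisfies \textup{(S)} for every
$A\subseteq V_\kappa$.
\end{lemma}

\begin{proof}
Let $\kappa$ be the critical point of an elementary $j\colon V_\alpha\to
V_\alpha$, where $\alpha$ is a limit. It is enough to find, for each
$A\subseteq V_\kappa$, unboundedly many cardinals that are $A$-supercompact
in $V_\kappa$. Let $A_1=j(A)$ and $A_2=j(A_1)$, so that $A_1\cap
V_\kappa=A$ and $A_2\cap V_{j(\kappa)}=A_1$. Suppose that $\lambda$ is a
limit with $\kappa<\lambda<j(\kappa)$, and that $x\in V_\lambda$. Then
$j\restr V_\lambda$ is an embedding as in Definition~\ref{sc} for
$j(\kappa)$, $j(\lambda)$, $j(x)$ and $A_2$. By elementarity there is one
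for $\kappa$, $\lambda$, $x$ and $A_1$. Thus $\kappa$ is $A_1$-supercompact
in $V_{j(\kappa)}$. By elementarity again, $V_\kappa$ has an
$A$-supercompact cardinal above any given $\eta<\kappa$.
\end{proof}

\section{Small forcing and collapses}\label{collapse}

For an infinite cardinal $\rho$, the principle $\DC_\rho$ says that a
nonempty tree of sequences of length less than $\rho$ has a branch of
length $\rho$, provided that it has no maximal nodes and is closed under
unions of chains of length less than $\rho$. We write $\DC_{<\kappa}$ for
the assertion of $\DC_\rho$ for all infinite $\rho<\kappa$. A forcing is
\emph{$\kappa$-closed} if descending sequences of length less than $\kappa$
have lower bounds. We shall use the following standard facts of ZF.

\begin{itemize}
\item[(F1)] If $\delta$ is inaccessible and $g$ is generic for a forcing in
$V_\delta$, then $V[g]_\delta=V_\delta[g]$ and $\delta$ remains
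inaccessible. If $\delta$ is supercompact then it remains so, since any
embedding whose critical point exceeds the rank of the forcing lifts.
\item[(F2)] If $\kappa$ is regular and $\DC_{<\kappa}$ holds, then a
$\kappa$-closed set forcing preserves $\DC_{<\kappa}$, and adds no
sequences of ground model sets of length less than $\kappa$.
\item[(F3)] If $\rho$ is singular and $\DC_{<\rho}$ holds, then $\DC_\rho$
holds (see Jech~\cite[Chapter~8]{Jech}). If $\DC_\rho$ holds, then $\rho^+$
is regular.
\end{itemize}

Whenever we lift an embedding $\pi\colon V_{\bar\lambda}\to V_\lambda$, we
take $V_\lambda$ to satisfy a finite part of ZF that suffices for the
forcing theorem and for the equation $V_\lambda[g]=V[g]_\lambda$. Then
$V_{\bar\lambda}$ satisfies it too.

For $\kappa$ regular and $\delta>\kappa$ inaccessible, let
$\Col(\kappa,{<}V_\delta)$ consist of the functions $p$ defined on subsets
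of $\delta\times\kappa$ of size less than $\kappa$, with $p(\beta,i)\in
V_{\beta+1}$, ordered by reverse inclusion. The union of a directed family
of fewer than $\kappa$ conditions is a condition. No choice is needed for
this, since the domains carry canonical well-orders. The following lemma is
due to Woodin~\cite{Woo}.

\begin{lemma}\label{onestep}
Suppose that $\kappa$ is regular, $\DC_{<\kappa}$ holds, and
$\delta>\kappa$ is supercompact. Let $G$ be generic for
$\Col(\kappa,{<}V_\delta)$. Then in $V[G]$, every element of $V_\delta$ has
size at most $\kappa$, $\delta=\kappa^+$, and $\DC_\kappa$ holds.
\end{lemma}

\begin{proof}
The first assertion is a density argument, and $\kappa$ remains regular by
(F2). Let $T\in V[G]$ be a tree as in the statement of $\DC_\kappa$, and
let $F\colon\kappa\to\delta$ be a function in $V[G]$. Take $\pi\colon
V_{\bar\lambda}\to V_\lambda$ in $V$ with critical point
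$\bar\delta>\kappa$, such that $\pi(\bar\delta)=\delta$ and the range of
$\pi$ contains names for $T$ and $F$. The filter $\bar G=G\cap
V_{\bar\delta}$ is $V$-generic for $\Col(\kappa,{<}V_{\bar\delta})$ and is
fixed pointwise by $\pi$. So $\pi$ lifts to $V_{\bar\lambda}[\bar G]\to
V_\lambda[G]$, with $T=\pi(\bar T)$ and $F=\pi(\bar F)$, say. As
$F(i)=\bar F(i)<\bar\delta$ for every $i$, the function $F$ is bounded.
Hence $\delta=\kappa^+$.

The tree $\bar T$ satisfies the hypotheses of $\DC_\kappa$ in $V[\bar G]$.
It still does so in $V[G]$ by (F2), because the rest of the forcing is
$\kappa$-closed in $V[\bar G]$. But $V_{\bar\lambda}[\bar G]$ is
well-orderable in $V[G]$, so there $\bar T$ has a branch $b$ of length
$\kappa$. The nodes $\pi(b\restr i)$ for $i<\kappa$ form a branch through
$T$.
\end{proof}

\section{Reverse Easton iterations}\label{easton}

In this section we assume (S). Let $\delta_0=\omega$, let $\delta_{\xi+1}$
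be the least supercompact cardinal above $\delta_\xi$, and take suprema at
limits. We define an iteration $\langle P_\xi\mid\xi\in\ORD\rangle$. In the
extension $V[G_\xi]$ by $P_\xi$, let $\kappa_\xi$ be $\delta_\xi$ if that
is regular and $\delta_\xi^+$ otherwise, and let
\[
Q_\xi=\Col(\kappa_\xi,{<}V_{\delta_{\xi+1}}),
\]
all as computed in $V[G_\xi]$. A condition in $P_\xi$ is a sequence $p$ of
length $\xi$ such that each $p(\eta)\subseteq V_{\delta_{\eta+1}}$ is a
$P_\eta$-name forced to lie in $\dot Q_\eta$. We require the support
$\{\eta\mid p(\eta)\neq\emptyset\}$ to be bounded below each inaccessible
$\iota\leq\xi$ with $\iota=\delta_\iota$. The ordering is the usual one,
and $\bbP$ is the direct limit of the $P_\xi$.

Observe that $P_\xi\in V_{\delta_{\xi+1}}$, so (F1) applies to
$\delta_{\xi+1}$. In particular, if $q$ is any element of $Q_\xi$ that we
can define in $V[G_\xi]$, then it has the \emph{canonical name}
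$\{\langle\tau,u\rangle\in V_{\delta_{\xi+1}}\mid u\forces\tau\in q\}$.
This lets us specify infinitely many coordinates of a condition without
making choices.

\begin{lemma}\label{tails}
In $V[G_\eta]$, the cardinal $\kappa_\eta$ is regular,
$\DC_{<\kappa_\eta}$ holds, and the quotients $P_\xi/G_\eta$ for
$\xi>\eta$, as well as $\bbP/G_\eta$, are $\kappa_\eta$-closed.
\end{lemma}

\begin{proof}
We show by induction on $\xi$ that the first two assertions hold in
$V[G_\xi]$, and that $P_\xi/G_\eta$ is $\kappa_\eta$-closed for all
$\eta<\xi$.

Given a $P_\eta$-name for a descending sequence in $P_\xi/G_\eta$ of length
less than $\kappa_\eta$, form a lower bound by placing at each coordinate
in $[\eta,\xi)$ the canonical name for the union of the entries there (or
for $\emptyset$, if this union is not a condition). The possible members of
the sequence can be indexed in $V$ by a subset of
$P_\eta\times\delta_{\eta+1}$. This set belongs to $V_\iota$ for every
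inaccessible $\iota=\delta_\iota$ above $\eta$, so the support requirement
is met. The same construction works for $\bbP/G_\eta$.

The first two assertions are trivial for $\xi=0$, and at successors they
follow from (F1), Lemma~\ref{onestep} and (F3). If $\xi$ is a limit, then
by closure and (F2), each $\kappa_\eta$ with $\eta<\xi$ is a cardinal in
$V[G_\xi]$ and $\DC_{<\kappa_\eta}$ holds there. So $\delta_\xi$ is a
cardinal and $\DC_{<\delta_\xi}$ holds. If $\delta_\xi$ is singular, apply
(F3).
\end{proof}

\begin{thm}\label{caseS}
Assume \textup{(S)}. Then $\bbP$ has a definable forcing relation, and it
forces $\mathrm{ZFC}+\VP$. The schemata hold even for formulas that mention
$V$, the generic filter, and any further predicates of the ground model.
\end{thm}

\begin{proof}
Each $P_\xi$ is a complete subforcing of $\bbP$, and every name is a
$P_\xi$-name for some $\xi$. So the forcing relation for atomic formulas is
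definable, and the forcing theorem follows by the usual recursion.

Let $G$ be generic. In $V[G_\eta]$, the intersection of a definable
sequence of $\rho<\kappa_\eta$ dense open subclasses of $\bbP/G_\eta$ is
dense. To see this, take a $V_\alpha$ with $\alpha$ of cofinality
$\kappa_\eta$ in which the relevant extensions and lower bounds can be
found, and apply $\DC_{<\kappa_\eta}$. On the other hand, every set in
$V[G]$ belongs to some $V[G_\eta]$ in which it is well-orderable of size
less than $\kappa_\eta$. This gives Choice. It also gives Separation,
Collection and Power Set in the usual way, since the tail of the forcing
adds no subsets of such a set, and a single condition can supply witnesses
for all of its elements.

Now let $\calC=\{\calM\mid\varphi(\calM,a)\}$ be a proper class of
$\calL$-structures in $V[G]$, and fix names $\dot a$ and $\dot\calL$. Let
$A$ be a class of $V$ coding the sequence
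$\langle\delta_\xi,P_\xi\mid\xi\in\ORD\rangle$ and the class of pairs
$\langle p,\tau\rangle$ such that $p\forces\varphi(\tau,\dot a)$. Let
$\kappa$ be $A$-supercompact with $\dot\calL\in V_\kappa$. Take
$\calM\in\calC$ of rank at least $\kappa$, an ordinal $\zeta>\kappa$, a
$P_\zeta$-name $\tau$ for $\calM$, and $p\in G_\zeta$ forcing
$\varphi(\tau,\dot a)$.

Consider any $q\leq p$ in $P_\zeta$. Take $\pi\colon V_{\bar\lambda}\to
V_\lambda$ as in Definition~\ref{sc}, with $\dot\calL\in V_{\bar\kappa}$
and with $q$, $\tau$ and $\zeta$ in the range; we denote preimages by bars.
Since $\pi$ respects $A$, the preimage of $P_\zeta$ is $P_{\bar\zeta}$. The
supercompact cardinal $\kappa$ is $\delta_\xi$ for some $\xi$, and then
$\bar\kappa=\delta_{\bar\xi}$ with $\pi(\bar\xi)=\xi$. As $\bar\xi$ must be
moved, $\bar\kappa=\delta_{\bar\kappa}$ and $\kappa=\delta_\kappa$.
Consequently, each $r\in P_{\bar\zeta}$ has bounded support below
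$\bar\kappa$, and $\pi(r)\restr\kappa$ is just $r\restr\bar\kappa$ followed
by trivial entries.

For $\kappa\leq\xi<\zeta$, let $m(\xi)$ be the canonical name for the union
of the values of the names $\pi(r)(\xi)$ for $r\in G_{\bar\zeta}$, if this
is a condition in $Q_\xi$, and for $\emptyset$ otherwise. The support of
$m$ is contained in the union of the supports of the $\pi(r)$ for $r\in
P_{\bar\zeta}$. Since $P_{\bar\zeta}\in V_\kappa$, it satisfies the support
requirement. For $r\in P_{\bar\zeta}$, let $r^+\in P_\zeta$ agree with $r$
below $\bar\zeta$, be trivial on $[\bar\zeta,\kappa)$, and agree with $m$
on $[\kappa,\zeta)$.

We claim that $r^+\restr\xi\leq\pi(r)\restr\xi$ for all $r$ and all
$\xi\in[\kappa,\zeta]$. This is clear for $\xi=\kappa$, and it passes
through limits. Suppose that it holds at $\xi$, and that $r^+\restr\xi$
belongs to a generic filter $K_\xi$. For every $r'\in K_{\bar\zeta}$ we
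have $(r')^+\restr\xi\in K_\xi$, and so $\pi(r')\restr\xi\in K_\xi$. The
values of the names $\pi(r')(\xi)$ therefore form a directed family. Its
size is less than $\kappa\leq\kappa_\xi$, because $V_{\bar\lambda}$ is
collapsed before stage $\kappa$. Its union is thus a condition, and this
condition extends the value of $\pi(r)(\xi)$. The claim follows.

In particular $\bar q^+\leq q$. Since $q$ was arbitrary, genericity allows
us to assume that $\bar q^+\in G$. By the claim, $\pi$ then maps
$G_{\bar\zeta}$ into $G_\zeta$, so it lifts in $V[G]$ to
$V_{\bar\lambda}[G_{\bar\zeta}]\to V_\lambda[G_\zeta]$. The lift fixes
$\calL$ pointwise. As $\pi$ respects $A$, we have $\bar
q\forces\varphi(\bar\tau,\dot a)$, and $\bar q\in G$. Hence the value of
$\bar\tau$ is a member of $\calC$ of rank less than $\kappa$, which the
lift embeds elementarily into $\calM$.
\end{proof}

\section{Iterated embeddings}\label{iterates}

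Under (B) we shall need to iterate self-embeddings of rank initial segments
transfinitely. Schlutzenberg~\cite{Sch} has studied such iterations for
Reinhardt embeddings. For our purposes it is most convenient to describe
them by means of finite supports.

\begin{defn}
A \emph{shift system} on a transitive set $a$ is a sequence $s=\langle
s_k\mid k<\omega\rangle$ of elementary embeddings $a\to a$ such that
$s_m\circ s_k=s_{k+1}\circ s_m$ whenever $m\leq k$.
\end{defn}

For finite sets of ordinals $u\subseteq v$ we define $s_{uv}\colon a\to a$
as follows. If $v$ is obtained from $u$ by adding one element, in position
$k$ counting from $0$, then $s_{uv}=s_k$. In general we add the elements
one at a time and compose; the defining identities say that the order does
not matter. The \emph{$\zeta$-th iterate} of $s$ is the direct limit of the
resulting system of copies of $\langle a,\in\rangle$, indexed by the finite
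subsets of $\zeta$. We write its elements as $[u,x]$, and we identify it
with its transitive collapse when it is well-founded. The map
$i_\zeta(x)=[\emptyset,x]$ is elementary.

We record three immediate properties.

\begin{itemize}
\item[(I1)] If every $s_k$ fixes $\gamma$ and all elements of $a$ of
smaller rank, then $i_\zeta$ fixes them too, and the iterate has no other
elements of rank less than $\gamma$.
\item[(I2)] If $s_1(\mu)=\mu<s_0(\mu)$, then the ordinals $[\{\xi\},\mu]$
for $\xi<\zeta$ are increasing and lie below $i_\zeta(\mu)$. So
$i_\zeta(\mu)\geq\zeta$ if the iterate is well-founded.
\item[(I3)] If $\bar s$ is a shift system on $\bar a$, and $\pi\colon\bar
a\to a$ is elementary with $\pi\circ\bar s_k=s_k\circ\pi$ for all $k$, then
$\pi_\zeta([u,x])=[u,\pi(x)]$ defines an elementary embedding between the
$\zeta$-th iterates, and $\pi_\zeta\circ\bar\imath_\zeta=i_\zeta\circ\pi$.
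\end{itemize}

\begin{lemma}\label{iterable}
Assume \textup{(B)}, and let $\theta$ correspond to $\gamma$ as in its
statement. For every $\lambda$ there are $\beta>\lambda$ with
$V_\beta\prec_{\Sigma_1}V$, a shift system $s$ on $V_\beta$, and an ordinal
$\mu\in(\gamma,\theta)$, such that
\begin{enumerate}
\item $\crit(s_0)=\mu$, and $\crit(s_k)>\mu$ for $k>0$;
\item for every $\zeta<\mu$, the $\zeta$-th iterate of $s$ is well-founded.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be the closed unbounded class of $\alpha$ with
$V_\alpha\prec_{\Sigma_1}V$. Let $\beta_0$ be a limit point of $C$ above
$\lambda$ and $\theta$, let $\beta_{n+1}$ be the next element of $C$ after
$\beta_n$, and let $\beta=\sup_n\beta_n$. Take an elementary $j\colon
V_{\beta+\omega}\to V_{\beta+\omega}$ with critical point
$\mu\in(\gamma,\theta)$. The ordinals $\beta$ and $\beta_n$ are definable
in $V_{\beta+\omega}$, so $j$ fixes them. Put $s_0=j\restr V_\beta$ and
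$s_{k+1}=j(s_k)$. Each $s_k$ is an elementary self-embedding of $V_\beta$
which fixes every $\beta_n$ and has critical point $j^k(\mu)$. We have
$s_0\circ s_k=s_{k+1}\circ s_0$, and repeated application of $j$ to these
equations gives the remaining identities. This proves (1).

Write $M_\alpha$ for the $\alpha$-th iterate of $s$, and $s^n\in V_\beta$
for the restriction of $s$ to $V_{\beta_n}$. If $|u|=m$ then $s_{\emptyset
u}$ is the $m$-fold composite of $s_0$, and it sends $s^n$ to $\langle
s_{m+k}\restr V_{\beta_n}\mid k<\omega\rangle$. So if $M_\alpha$ is
well-founded, then $i_\alpha(s^n)$ is the shift system on
$i_\alpha(V_{\beta_n})$ whose $k$-th map sends $[u,x]$ to
$[u,s_{|u|+k}(x)]$. It follows that
\begin{equation}
[v,[u,x]]\longmapsto[\,u\cup\{\alpha+\xi\mid\xi\in v\},\,x\,]\tag{$*$}
\end{equation}
is an isomorphism from the $\zeta'$-th iterate of $i_\alpha(s^n)$ to the
$(\alpha+\zeta')$-th iterate of $s^n$.

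For (2) we adapt Kunen's argument for iterated ultrapowers~\cite{Kun70}.
Suppose that $\zeta<\mu$ is least such that $M_\zeta$ is ill-founded. Every
ordinal of $M_\zeta$ lies below some $i_\zeta(\beta_n)$. So there is a
least $\eta<\beta$ such that the ordinals below $i_\zeta(\eta)$ are not
well-ordered; fix $n$ with $\eta<\beta_n$. The first iterate of a shift
system is just its underlying set, so by $(*)$ the ordinal $\zeta$ is a
limit. Choose $[u,x]<i_\zeta(\eta)$ whose predecessors are not
well-ordered, and $\alpha<\zeta$ with $u\subseteq\alpha$. Let $z$ be the
ordinal represented by $[u,x]$ in the transitive model $M_\alpha$, so that
$z<i_\alpha(\eta)$.

Consider the statement that for each $\eta'<\eta$, the ordinals below the
image of $\eta'$ in the $\zeta$-th iterate of $s^n$ are isomorphic to an
ordinal. It is true, and it is $\Sigma_1$ in $\eta$, $\zeta$ and $s^n$, so
it holds in $V_\beta$. Since $i_\alpha(\zeta)=\zeta$, it holds of
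$i_\alpha(\eta)$, $\zeta$ and $i_\alpha(s^n)$ in $M_\alpha$, and therefore
in $V$. Thus the ordinals below the image of $z$ are well-ordered in the
$\zeta$-th iterate of $i_\alpha(s^n)$. The same is then true in the
$\zeta'$-th iterate, where $\alpha+\zeta'=\zeta$, since
$\zeta'\leq\zeta$. By $(*)$ this contradicts the choice of $[u,x]$.
\end{proof}

\section{Forcing with generic hulls}\label{hulls}

We now come to the forcing for the second case. Its effect can be stated
without reference to the particular theory that we are aiming for.

\begin{thm}\label{caseB}
Assume \textup{(B)}, and let $\delta$ be as in the conclusion of
Lemma~\ref{smallhull}. Suppose that $\kappa>\delta$, and that $Q$ is a set
forcing which forces $V[g]_\kappa\models\mathrm{ZFC}$. Then there is a
class forcing $\bbH$, definable from $Q$ and $\kappa$, such that
\begin{enumerate}
\item the forcing relation of $\bbH$ is definable;
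\item whenever $Q$ forces a sentence to hold in $V[g]_\kappa$, the forcing
$\bbH$ forces it to hold in $V[G]$.
\end{enumerate}
\end{thm}

The conditions will be finite pieces of the diagram of the extension. Using
objects from a collapse extension to certify such conditions is an idea of
Jensen, which is also used by Asper\'o and Schindler~\cite{AS}. The density
arguments are modelled on those for the class-length stationary
tower~\cite{Lar}. Stanley~\cite{Sta} has used large cardinals in a related
way to control the theories of outer models of ZFC.

Write $N_g$ for $V[g]_\kappa$. Let $\gamma_0$ be the least limit ordinal
such that $V_{\gamma_0}$ contains $\kappa$ and $Q$, and it is forced that
every element of $N_g$ has a name in $V_{\gamma_0}$. Add to the language of
set theory a constant $\ul x$ for each set $x$, and constants $c_\beta$ and
$t_\beta$ for each ordinal $\beta$. We code these as $\langle0,x\rangle$,
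$\langle1,\beta\rangle$ and $\langle2,\beta\rangle$, and we code sentences
as finite sequences of symbols. The constants $c_\beta$ will serve as
Henkin witnesses, whilst the $t_\beta$ will ensure that the set-sized
pieces of the generic filter belong to the model that it describes.

\begin{defn}
Let $X\in V$ be a transitive set which includes $V_{\gamma_0}$ and is
elementarily equivalent to $V_\lambda$ for some limit $\lambda$. An
\emph{$X$-hull} is a quadruple $H=\langle g,\sigma,\pi,f\rangle$, in some
generic extension of $V$, such that
\begin{enumerate}
\item $g\subseteq Q$ is $V$-generic;
\item $\sigma\in N_g$ is transitive, and $\pi\colon\sigma\to X$ is
elementary;
\item $f\in N_g$ is a function with domain $\sigma\cap\ORD$.
\end{enumerate}
We say that $H$ \emph{contains} $y$ if $y\in\ran(\pi)$.
\end{defn}

Given such an $H$, we define $T(\beta)$ for $\beta\in\sigma\cap\ORD$ by
recursion. It is the set of sentences in $\sigma$ of rank less than $\beta$
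that are true in $N_g$ when $\ul x$ is read as $x$, $c_\alpha$ as
$f(\alpha)$, and $t_\alpha$ as $T(\alpha)$. The recursion takes place in
$V[g]$, and each $T(\beta)$ is a subset of $\sigma$, so it belongs to
$N_g$. If $H$ contains a sentence $\varphi$, we say that $H$
\emph{satisfies} $\varphi$ when $\pi^{-1}(\varphi)$ is true in $N_g$ under
this reading.

For a finite set of sentences $p\in X$ and an element $y\in X$, say that
$\langle X,y\rangle$ \emph{refutes} $p$ if there is no $X$-hull that
contains $p$ and $y$ and satisfies every sentence in $p$. The existence of
such a hull is a $\Sigma^1_1$ property of any real coding $X$ and the
parameters. By Mostowski absoluteness, $\langle X,y\rangle$ therefore
refutes $p$ exactly when some transitive model of a suitable finite part of
ZF contains the parameters and believes that $\Col(\omega,X)$ adds no such
hull. Hence \emph{refutation is $\Sigma_1$} in $X$, $y$, $p$, $Q$, $\kappa$
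and $V_{\gamma_0}$.

\begin{defn}
The forcing $\bbH$ consists of the finite sets of sentences $p$ that are
not refuted by any $\langle V_\lambda,y\rangle$ with $\lambda\geq\gamma_0$
a limit and $p,y\in V_\lambda$. It is ordered by reverse inclusion.
\end{defn}

A $V_\lambda$-hull containing a limit ordinal $\lambda'\geq\gamma_0$
restricts to a $V_{\lambda'}$-hull, and the two agree about the sentences
that they both contain. So we have the following.

\begin{itemize}
\item[(R)] If $\langle V_{\lambda'},y\rangle$ refutes $q$, then no
$V_\lambda$-hull containing $q$, $\lambda'$ and $y$ satisfies $q$.
\end{itemize}

In particular, every subset of a condition is a condition.

\begin{lemma}\label{density}
The empty set is a condition. Moreover, for every condition $p$ and every
constant $c$ the following hold.
\begin{enumerate}
\item For each sentence $\varphi$, one of $p\cup\{\varphi\}$ and
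$p\cup\{\neg\varphi\}$ is a condition.
\item If $p$ contains $\exists v\,\psi(v)$, then $p\cup\{\psi(c_\beta)\}$
is a condition for some $\beta$.
\item If $p$ contains $c\in\ul x$, then $p\cup\{c=\ul y\}$ is a condition
for some $y\in x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $\lambda$ and $y$, the choice of $\delta$ provides an elementary
$\pi\colon V_{\bar\lambda}\to V_\lambda$ with $y$ in its range and
$\bar\lambda<\delta$. As $V_{\bar\lambda}\in N_g$ for every $g$, this gives
a hull containing $y$. So $\emptyset\in\bbH$.

For (1), suppose that both sets are refuted. Take a hull that satisfies $p$
and contains $\varphi$ and both refutations. It satisfies one of $\varphi$
and $\neg\varphi$, contrary to (R).

For (2), take $\beta$ with $p\in V_\beta$. Given $\lambda$ and $y$, take a
$V_\lambda$-hull that satisfies $p$ and contains $\beta$ and $y$. Change
$f$ at $\pi^{-1}(\beta)$ so that its value is a witness for $\psi$. This
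does not affect the reading of any constant occurring in $p$.

If (3) fails, then by Collection there is a set $R$ of triples $\langle
y,\lambda',z\rangle$ such that $\langle V_{\lambda'},z\rangle$ refutes
$p\cup\{c=\ul y\}$, in which every $y\in x$ occurs as a first coordinate.
Take a hull that satisfies $p$ and contains $R$. It reads $c$ as an element
of $\pi^{-1}(x)$, and so as $\pi^{-1}(y)$ for some $y\in x$. By
elementarity it contains a triple $\langle y,\lambda',z\rangle\in R$. This
contradicts (R).
\end{proof}

It remains to prevent the model described by a generic filter from having
new ordinals. Here (B) is used: it allows us to stretch a hull past any
given ordinal of $N_g$, without disturbing its lower part and without
leaving $N_g$.

\begin{lemma}\label{ordinals}
If a condition $p$ contains the sentence ``$c$ is an ordinal'', then
$p\cup\{c\in\ul\theta\}$ is a condition for some ordinal $\theta$.
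\end{lemma}

\begin{proof}
Take a limit $\gamma>\gamma_0$ with $p\in V_\gamma$, and let $\theta$
correspond to $\gamma$ as in (B). Let $q=p\cup\{c\in\ul\theta\}$, and
suppose that $\langle V_\lambda,y\rangle$ refutes $q$. Take $\beta$, $s$
and $\mu$ from Lemma~\ref{iterable}. Let $\langle g,\sigma,\pi,f\rangle$ be
a $V_{\beta+\omega}$-hull that satisfies $p$ and contains $s$, $\beta$,
$\lambda$, $y$, $\theta$, $\mu$ and $\gamma$. We again denote preimages
under $\pi$ by bars. Thus $\bar s\in N_g$ is a shift system on
$\pi^{-1}(V_\beta)$.

Let $\zeta$ be the successor of the ordinal as which $c$ is read. Then
$\zeta<\kappa<\mu$, so the $\zeta$-th iterate $M\in V$ of $s$ is
well-founded. Form the $\zeta$-th iterate $\bar M$ of $\bar s$ inside
$N_g$, and write $i$ and $\bar\imath$ for the two iteration maps. By (I3)
there is an elementary $\pi_\zeta\colon\bar M\to M$ with
$\pi_\zeta\circ\bar\imath=i\circ\pi$. So $\bar M$ is well-founded, and its
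transitive collapse is in $N_g$. Put
\[
X=i(V_\lambda),\qquad\sigma'=\bar\imath(\pi^{-1}(V_\lambda)),\qquad
\pi'=\pi_\zeta\restr\sigma'.
\]
Let $f'$ agree with $f$ below $\bar\gamma$ and take the value $\emptyset$
on the other ordinals of $\sigma'$. Then $H'=\langle
g,\sigma',\pi',f'\rangle$ is an $X$-hull.

By (I1), the sets $\sigma$ and $\sigma'$ have the same elements of rank
less than $\bar\gamma$, and $\pi'$ agrees with $\pi$ on them. So $H'$ reads
the constants of $p$ exactly as the original hull did, and it satisfies
$p$. It contains $i(y)$ and $i(\theta)$, and it reads $\ul{i(\theta)}$ as
$\bar\imath(\bar\theta)$. By (I2) we have
$\bar\imath(\bar\theta)>\bar\imath(\bar\mu)\geq\zeta$. Therefore $H'$
satisfies
\[
i(q)=p\cup\{c\in\ul{i(\theta)}\}.
\]

However, refutation is $\Sigma_1$, so $V_\beta$ believes that $\langle
V_\lambda,y\rangle$ refutes $q$. The map $i$ fixes $Q$, $\kappa$ and
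$V_{\gamma_0}$. Hence $M$ believes that $\langle X,i(y)\rangle$ refutes
$i(q)$, and since $M$ is transitive, this is true in $V$. The existence of
$H'$ is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{caseB}]
Let $G\subseteq\bbH$ be generic, and let $\Gamma=\bigcup G$. The filter $G$
consists of the finite subsets of $\Gamma$. Each of these is satisfied by a
hull, so $\Gamma$ is consistent. By Lemma~\ref{density}, it is a complete
theory with Henkin witnesses. Let $N$ be its term model. Call a sentence
\emph{valid} if it is satisfied by every hull that contains it. The
negation of a valid sentence belongs to no condition, so all valid
sentences hold in $N$. These include the sentences that $Q$ forces to hold
in $N_g$, and in particular the axioms of ZFC.

The true atomic and negated atomic sentences about the constants $\ul x$
are valid. Together with Lemma~\ref{density}(3), this shows that
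$x\mapsto\ul x^N$ is an isomorphism of $V$ with a transitive part of $N$.
By Lemma~\ref{ordinals}, that part contains all the ordinals of $N$. We may
therefore take $N$ to be transitive, with $\ul x^N=x$. We shall show that
$N=V[G]$, which gives (2).

The sentence $t_\beta\subseteq\ul{V_\beta}$ is valid. So is
$\ul\varphi\in t_\beta\leftrightarrow\varphi$ for each sentence $\varphi\in
V_\beta$, and so is $\ul x\notin t_\beta$ whenever $x$ is not a sentence.
Hence $t_\beta^N=\Gamma\cap V_\beta$. For limit $\beta$, then, $G\cap
V_\beta$ is the set of finite subsets of $t_\beta^N$, and it belongs to
$N$. The value of a name $\tau\in V_\beta$ can be computed in $N$ from
$\tau$ and $G\cap V_\beta$. Thus $V[G]\subseteq N$.

Conversely, since $N$ satisfies ZFC, any of its elements is in the range of
a function $e\in N$ from an ordinal $\theta$ onto a transitive set. Let $c$
be a constant denoting $e$. For $\xi,\eta<\theta$ and any ordinal $\rho$,
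let $\psi_{\eta\xi\rho}$ be the sentence
\[
c(\ul\eta)\in c(\ul\xi)\ \wedge\ \rank(c(\ul\eta))=\ul\rho.
\]
Define names in $V$ by recursion on $\rho$, setting
\[
\tau_{\xi,\rho}=\bigl\{\langle\tau_{\eta,\rho'},\{\psi_{\eta\xi\rho'}\}
\rangle\bigm|\eta<\theta,\ \rho'<\rho,\ \{\psi_{\eta\xi\rho'}\}\in\bbH
\bigr\}.
\]
By induction on $\rho$, if $e(\xi)$ has rank $\rho$ then it is the value of
$\tau_{\xi,\rho}$. So $N\subseteq V[G]$.

Finally, let $\varphi$ be a formula and $\tau_1,\dots,\tau_n\in V_\beta$ be
names, with $\beta$ a limit. Let $\varphi^*$ be the sentence saying that
$\varphi$ holds of the values of $\ul{\tau_1},\dots,\ul{\tau_n}$ under the
set of finite subsets of $t_\beta$. We have seen that $\varphi$ holds of
these names in $V[G]$ if and only if $\varphi^*\in\Gamma$. It follows that
$p\forces\varphi(\tau_1,\dots,\tau_n)$ if and only if
$p\cup\{\neg\varphi^*\}$ is not a condition. This proves (1).
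\end{proof}

If the ground model is ill-founded, then $N$ is an end-extension of it with
the same ordinals. The induction on $\rho$ can be carried out inside $N$,
and the argument identifies $N$ with the quotient of the class of names.

\section{Choice and \VPr}\label{final}

\begin{thm}\label{main}
Assume $\mathrm{ZF}+\VP$. There is a class forcing, definable without
parameters and with a definable forcing relation, that forces
$\mathrm{ZFC}+\VP$. In particular, every countable model of
$\mathrm{ZF}+\VP$ has a class-generic extension satisfying
$\mathrm{ZFC}+\VP$.
\end{thm}

\begin{proof}
If (B) fails, then (S) holds by Proposition~\ref{dichotomy}, and we use the
forcing $\bbP$ of Theorem~\ref{caseS}.

Suppose that (B) holds. Take the least $\delta$ as in
Lemma~\ref{smallhull}, and the least $\kappa>\delta$ as in
Lemma~\ref{localS}. Let $Q$ be the forcing $\bbP$ as defined in $V_\kappa$,
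and let $g\subseteq Q$ be $V$-generic. By Theorem~\ref{caseS}, $V_\kappa[g]$
satisfies $\mathrm{ZFC}+\VP$.

We check that $V_\kappa[g]=V[g]_\kappa$. Suppose that $Y\in V[g]$ is a
subset of an element of $V_\kappa[g]$, and has the name $\dot Y$. Let $A$
be the set of pairs $\langle p,\tau\rangle\in V_\kappa$ such that
$p\forces\tau\in\dot Y$. Then $Y$ is definable over $V_\kappa[g]$ from the
predicates $A$ and $g$. Applying Theorem~\ref{caseS} to $\langle
V_\kappa,\in,A\rangle$, we obtain $Y\in V_\kappa[g]$ by Separation. So
$V_\kappa[g]$ is a transitive model of ZFC of height $\kappa$ that is
closed under subsets, as required.

Theorem~\ref{caseB} now applies to $Q$ and $\kappa$, and $\bbH$ forces
$\mathrm{ZFC}+\VP$. For the last assertion, a countable model has only
countably many definable dense classes, so generic filters over it exist.
\end{proof}

Woodin's equiconsistency is an immediate consequence. Moreover, the
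extensions constructed by Brooke-Taylor~\cite{BT} now become available over
choiceless models, by forcing a second time.

\begin{coroll}
Every countable model of $\mathrm{ZF}+\VP$ has an extension with the same
ordinals that satisfies $\mathrm{ZFC}+\VP$ together with any chosen one of
the following.
\begin{enumerate}
\item GCH.
\item $V=\mathrm{HOD}$.
\item $\diamondsuit^+_{\kappa^+}$ for every infinite cardinal $\kappa$.
\hfill\qedsymbol
\end{enumerate}
\end{coroll}

Theorem~\ref{caseS} gives \VPr even for classes defined with reference to
the ground model, whereas Theorem~\ref{main} concerns the classes definable
in the extension alone. The difference cannot be removed, unless the
hypotheses of the next proposition are inconsistent. They hold in
$V_\alpha$ if $\alpha$ is the least inaccessible cardinal for which
$V_\alpha$ satisfies (B).

\begin{prop}\label{limit}
Suppose that $M$ satisfies ZF and \textup{(B)}, and has no inaccessible
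cardinal $\alpha$ such that $V_\alpha$ satisfies \textup{(B)}. Then $M$
satisfies $\VP$, but $M$ is not a definable inner model of any model of
$\mathrm{ZFC}+\VP$.
\end{prop}

\begin{proof}
Working in $M$, let $\calC$ be a proper class of $\calL$-structures defined
from a parameter $a$. Let $\langle\rho_\xi\mid\xi\in\ORD\rangle$ enumerate
the ranks of its members. By (B) there is an elementary $j\colon
V_\alpha\to V_\alpha$ with critical point $\mu$ above the ranks of $\calL$
and $a$, where $V_\alpha$ reflects the definitions of $\calC$ and the
enumeration. If $\calM\in\calC$ has rank $\rho_\mu$, then $j$ embeds it
elementarily into $j(\calM)\in\calC$, which has rank $\rho_{j(\mu)}$. So
$\VP$ holds.

By reflection, $M$ has a definable closed unbounded class $C$ of ordinals
$\alpha$ such that $V_\alpha$ satisfies (B). If $M$ were a definable inner
model of some $N\models\mathrm{ZFC}+\VP$, then $C$ would be definable in
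$N$. In ZFC, \VPr implies that every closed unbounded class has an
inaccessible member (see~\cite{Bag}). But an inaccessible cardinal of $N$
is inaccessible in $M$, and $C$ has no such members.
\end{proof}

The proof of Lemma~\ref{ordinals} needs embeddings with critical points
above all the parameters of a given condition, and a single embedding, or a
single Berkeley cardinal, does not supply these. This leaves the following
problem.

\begin{qn}
Does every countable model of ZF with a rank-Berkeley cardinal have a
class-generic extension satisfying ZFC?
\end{qn}

\end{document}
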